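# The Complexity of Connectivity-Preserving Transformations by Rotation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider programmable matter made of $n$ nodes on the square grid, whose only movement is a 90° rotation around a neighbor. Michail, Skretas, and Spirakis showed that transformability between two shapes is in **P** if the material may disconnect. For transformations that preserve connectivity, they proved membership in **PSPACE** and left the complexity open. We prove that this problem is **PSPACE**-complete, even when both shapes are hole-free trees of maximum degree 3. It is also **PSPACE**-complete, again for trees, under the stricter requirement that the stationary nodes stay connected during every rotation. Under either requirement, the worst-case length of a shortest transformation is $2^{\Theta(n)}$.

## 1 Introduction

*Programmable matter* is a collection of simple modules that changes its shape under the control of an algorithm. For any mechanism that moves the modules, a basic question is which shapes can be turned into which. The answer matters most for transformations that keep the material in one piece, since the modules typically rely on contact for power and communication.

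Michail, Skretas, and Spirakis [10] studied this question for a minimal mechanism, the rotation of a node around a neighbor. Their main result is that ROT-TRANSFORMABILITY, in which connectivity may break, is in **P**. Apart from shapes in which nothing can move, the only obstruction is the number of nodes on each color of a chessboard coloring. For the connectivity-preserving version, ROTC-TRANSFORMABILITY, they proved membership in **PSPACE** and asked for the exact complexity. Later work [3, 4, 5] obtained transformations with the help of extra nodes, called a *seed*. To our knowledge, no hardness result was known for the problem itself.

### 1.1 Our Approach

We show that the **PSPACE** upper bound of [10] is tight. Unless **P** = **PSPACE**, the polynomial-time characterization of [10] therefore has no connectivity-preserving counterpart.

Preserving connectivity can be understood in two ways. The *standard* convention, used in [3, 10], requires every shape of the transformation to be connected. The *strict* convention also requires the other nodes to stay connected while a node is in motion. We prove **PSPACE**-completeness for both (Theorems 7 and 10). We then show that, under both conventions, some feasible transformations need $2^{\Omega(n)}$ rotations, and that this is optimal up to the constant in the exponent (Theorem 11).

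Both reductions start from planar Nondeterministic Constraint Logic [8]. The main difficulty is that every node is movable in principle, so the construction has no fixed walls. Under the standard convention, we arrange that every reachable shape is a tree. A node can then move only if it is a leaf or if it immediately repairs the cut it creates. Under the strict convention, only leaves can move in a tree, so cycles are needed. There we design the shape so that every node meant to stay in place is either geometrically blocked or a cut node.

Section 2 contains the definitions and the tools common to both reductions. Sections 3 and 4 treat the standard and the strict convention, respectively. Section 5 determines the length of transformations, and Section 6 lists open problems.

### 1.2 Further Related Work

**Rotation with Seeds.** Connor, Michail, and Potapov [4] transform so-called nice shapes with a 4-node seed. Connor and Michail [3] transform orthogonal convex shapes with a 3-node seed. Connor, Michail, and Skretas [5] give a general transformation between color-consistent shapes with a constant-size seed and $O(n^2)$ rotations. Our results show that, without a seed, neither an efficient feasibility test nor a polynomial number of rotations can be expected.

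**Pivoting Robots.** The closest hardness result is due to Akitaya et al. [2], who prove **PSPACE**-completeness for three models of pivoting squares; see also [1]. Those models have different free-space requirements and include moves that change the chessboard color of a module, so their gadgets do not apply to rotations. Immobilizing modules by making them cut vertices is an idea used in [1, 2], and we use it too. That a node with four neighbors blocks rotations around it was observed in [10]. The strict convention is the *single backbone condition* of [6].

**Reconfiguration.** Constraint logic, its crossover gadget, and the encoding of formulas used in Section 5 are due to Hearn and Demaine [8]. Formulas whose solution graphs have exponential diameter appear in [7]. The arc-by-arc exchange of arborescences in Lemma 5 is a known argument; see [9].

## 2 Preliminaries

A *shape* is a finite set of cells of $\mathbb Z^2$, and each of its cells holds a *node*. Two nodes are *neighbors* if their cells share a side. We apply graph terminology to a shape through this relation. A *hole* is an empty cell from which there is no infinite path of empty cells.

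Suppose that a $2\times2$ block contains exactly two nodes $u,v$, and that they are neighbors. Then $u$ may *rotate* around $v$ into the cell of the block diagonally opposite to $u$. Rotations are reversible. Call a pair of neighbors *braced* if each of the two $2\times2$ blocks containing it contains a third node. Neither node of a braced pair can rotate around the other.

### 2.1 Problem Definitions

**ROTC-TRANSFORMABILITY.** Given connected shapes $A$ and $B$, decide whether some sequence of rotations takes $A$ to $B$ through connected shapes.

**STRICT-ROTC-TRANSFORMABILITY.** The same question, where a node $u$ of the current shape $S$ may rotate only if $S-u$ is connected.

As in [10], the target may be reached up to a translation and rotation of the whole shape. Our lower bounds also hold if its position is prescribed. Both problems are in **PSPACE** by the argument of [10]: guess the rotations one at a time, store only the current shape up to translation, and apply Savitch's theorem.

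### 2.2 Constraint Graphs

A *constraint graph* is a loopless graph with two kinds of vertices.

- An OR vertex has degree 2 or 3. It is *satisfied* by an orientation of the edges if it has an incoming edge.
- An AND vertex has one *major* and two *minor* edges. It is satisfied if its major edge is incoming or both its minor edges are incoming.

An orientation is *legal* if it satisfies every vertex. A *flip* reverses one edge of a legal orientation and produces a legal orientation. Thus an edge can be flipped exactly when all vertices are satisfied without it.

**Theorem 1 (Hearn and Demaine [8]).**

*(a) Given a connected planar constraint graph and two legal orientations, it is **PSPACE**-complete to decide whether one can be reached from the other by flips.*

*(b) There is a fixed connected plane constraint graph with four dangling edges, the* crossover, *which can replace a crossing of two edges. Opposite dangling edges never both point outward, and either one can be turned outward, after flips inside the crossover, whenever the other points inward.*

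The loops that appear in [8] only keep a vertex permanently satisfied, and can be replaced by directed triangles.

An *instance* is a triple $(H,\omega_0,\omega_1)$ as in part (a).

**Lemma 2.** *Subdivide an edge $uv$ by an OR vertex $w$, giving both halves the direction of $uv$ in $\omega_0$ and in $\omega_1$. This does not change the answer to the instance and does not shorten its shortest flip sequence.*

*Proof.* A flip of $uv$ is simulated by flipping first the half at its head and then the other half.

Conversely, given a legal orientation of the new graph, direct $uv$ toward $v$ exactly when $wv$ points to $v$. If $uw$ points to $u$, then $wv$ must point to $w$, so $uv$ points to $u$. Hence neither $u$ nor $v$ loses an incoming edge, and the orientation is legal. Each flip changes it in at most one edge. ∎

By Theorem 1(b), the same argument applies when a crossing is replaced by a crossover.

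A pair of shapes $(A,B)$ *represents* an instance if both of the following hold:

- $A$ transforms to $B$ exactly when $\omega_1$ is reachable from $\omega_0$.
- Every such transformation has at least as many rotations as a shortest flip sequence has flips.

### 2.3 Layout

Fix a plane orthogonal grid drawing of $H$, and let $\ell$ be its total edge length. Since $H$ has maximum degree 3, a drawing with polynomial $\ell$ can be computed in polynomial time [11]. For each face, draw a curve inside it that follows its boundary, and cut this curve open at one point. Together with any branches added later, this is the *face tree*.

Each reduction is described by a *diagram* of disjoint boxes, which contain the gadgets, and curves, called *wires*. Wires meet only at branch points of degree 3. The diagram lies in a thin neighborhood of the drawing of $H$. The unit square centered at any grid point of that drawing contains a bounded number of boxes, branch points, and pieces of wire.

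Up to deformation, such a square has finitely many possible contents. Fix a rectilinear drawing of each, in a square of one common size, with wires crossing the sides at standard positions. In polynomial time this gives a drawing of the diagram of total size $O(\ell)$, with the following properties.

- Each box is a translate of $[-20,20]^2$ by a vector with even coordinates. Wires enter it where its gadget prescribes.
- Bends, branch points, and ends of wires have even coordinates.
- Outside the boxes, straight pieces of wire have length at least 10. Disjoint pieces are at distance at least 10 from each other and from boxes that they do not enter.

Finally, let $L=O(\ell)$ be an even number such that the whole construction fits in an $L\times L$ square. At a leftmost piece of the outer face tree, attach a *tail*: a wire that runs west for $2L$ cells and then south for $5L$ cells.

In all the shapes considered below, the tail gives the two longest straight runs of nodes. They have different lengths and meet at one fixed cell, near an end of each. A congruence between two of these shapes must fix that cell and both directions, so it is the identity. We may therefore ignore translations and rotations of the target.

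## 3 Rotation and Connectivity Preservation

In this section we use the standard convention. We first express constraint logic as a problem about reachability from a root, and then implement that problem by trees.

### 3.1 Switching Networks

A *switching network* consists of *stations*, one of which is the *root*, and *switches*. Each switch has a *base* station and one or two *target* stations. A *setting* points every switch at one of its targets. It defines a directed graph with one arc per switch, from the base to the chosen target.

A setting is *admissible* if all stations are reachable from the root. A switch is *dispensable* in a setting if all stations are reachable without its arc.

Choose a spanning tree of the dual of $H$, rooted at the outer face. For every bounded face $f$, take the edge through which $f$ is joined to its parent, and subdivide it by an OR vertex $w_f$. By Lemma 2, we may call the resulting graph $H$ again. Define a network as follows.

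1. There is a root station, and there is one station for each OR vertex. The *ground* of the outer face is the root. The ground of a bounded face $f$ is the station of $w_f$.
2. Each AND vertex has three stations: $X$ for its major edge, and $Z,W$ for its minor edges. It also has two internal switches. One has base $X$ and the single target $Z$. The other, $\tau$, has base $Z$ and targets $X,W$.
3. Each edge is a switch whose targets are the stations for that edge at its two endpoints. Its base is the ground of an incident face. For the two edges at $w_f$, we use the ground of the parent of $f$.

The incidence graph of stations and switches can be drawn along $H$ without crossings. Each ground reaches its switches through its face tree. At an AND vertex, $X$, $Z$, and the two internal switches form a 4-cycle, and $W$ hangs from $\tau$ outside this cycle. So $X,Z,W$ are all accessible from outside, in either cyclic order.

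Every setting defines an orientation of $H$, in which each edge points where its switch does. Conversely, for a legal orientation $\omega$, let $\sigma(\omega)$ be the setting in which the edge switches follow $\omega$, and each $\tau$ points at $W$ if the major edge of its vertex is incoming and at $X$ otherwise.

**Lemma 3.** *An admissible setting defines a legal orientation. For every legal $\omega$, the setting $\sigma(\omega)$ is admissible. If $\omega'$ is obtained from $\omega$ by a flip, then $\sigma(\omega')$ is obtained from $\sigma(\omega)$ by turning dispensable switches one at a time.*

*Proof.* In an admissible setting, the station of every OR vertex has an incoming arc, so the vertex is satisfied. Consider an AND vertex whose major edge is outgoing. Then $X$ can be reached only from $Z$, through $\tau$. Hence $Z$ is reached without passing through $X$, so its minor edge is incoming. Since $\tau$ does not point at $W$, the other minor edge is incoming too.

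For the converse, suppose that a set of oriented edges satisfies all vertices, and use only their switches and the internal switches. Each $w_f$ receives an arc from the ground of the parent of $f$. By induction on the dual tree, all grounds are reachable, and therefore so are the stations of all OR vertices. The three stations of an AND vertex are reachable in each of the following cases:

- the major edge is incoming and $\tau$ points at $W$;
- both minor edges are incoming and $\tau$ points at $X$;
- all three edges are incoming, even if $\tau$ is deleted.

In particular, $\sigma(\omega)$ is admissible.

Now let $e$ be the flipped edge, so that all vertices are satisfied without $e$. If $e$ is the major edge of its old head, all three edges there are incoming, and we turn that vertex's $\tau$ to $X$. The switch $e$ is now dispensable, and we turn it. If $e$ is the major edge of its new head, all three edges there are now incoming, and we turn that vertex's $\tau$ to $W$. The result is $\sigma(\omega')$. ∎

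### 3.2 The Junction

In this section a wire is a path of single nodes. The last node of a wire that ends freely is a *loose end*. It may occupy any of the three available cells next to its predecessor.

Each switch is implemented by a *junction* (Figure 1), which has the following parts.

- The *stem* is the column $(0,y)$, $y\le0$. Its loose end, the *finger*, is at $(-1,0)$, $(0,1)$, or $(1,0)$.
- The *right rail* is the column $(3,y)$, $|y|\le10$, with both ends continued horizontally to the right side of the box. It is directed downward.
- The right rail carries a single-node *barb* at $(4,-1)$ and a *spur* $(4,2),\dots,(7,2)$, whose last node is a loose end.
- The rail node at $(3,1)$ is the *latch*. In that cell it is *closed*. If the finger is at $(1,0)$, the latch may instead be *docked* at $(2,0)$.
- The *left rail*, with its barb, spur, and latch, is the image of the right rail under $(x,y)\mapsto(-x,-y)$. It is omitted if the switch has one target.

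```
  y
  3   . . . . # . . . . . # . . . .     . . . . # . . . . . # . . . .
  2   . . . . # . . . . . # # # # e     . . . . # . . . . . # # # # e
  1   . . . b # . . f . . L . . . .     . . . b # . . . . . . . . . .
  0   . . . . # . . # . . # . . . .     . . . . # . . # f L # . . . .
 -1   . . . . L . . # . . # b . . .     . . . . L . . # . . # b . . .
 -2   e # # # # . . # . . # . . . .     e # # # # . . # . . # . . . .
 -3   . . . . # . . # . . # . . . .     . . . . # . . # . . # . . . .
```

**Figure 1.** The center of a junction, $-7\le x\le7$, with both latches closed (left) and with the right latch docked (right). The letters mark the finger (f), latches (L), barbs (b), and ends of spurs (e).

The root station is the outer face tree. Every other station is a *ring*, directed counterclockwise. To obtain the ring, take the tree that joins the station to the switches having it as a target, together with its face tree if it is a ground, and follow the boundary of a thin neighborhood of this tree. At each of those switches, the ring runs through the rail on its side. The directions of the rails agree with the counterclockwise direction. The stem of each junction is a branch of its base station.

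A shape is *regular* if it is obtained from this construction by some choice of positions for the loose ends and latches, as permitted above.

Fix a node $r$ of the outer face tree. In a regular shape, give every other node a *parent*:

- In the outer face tree, parents lead toward $r$.
- In stems, spurs, and barbs, parents lead toward the point of attachment.
- On a ring, the parent is the preceding node, except that the parent of a docked latch is the finger. The node that follows a latch keeps it as its parent in both positions.

The pairs of neighbors are exactly the parent–child pairs, so a regular shape with $n$ nodes has $n-1$ edges. Consequently,

$$\text{a regular shape is connected}\iff\text{it is a tree}\iff\text{all parent chains end at }r.\tag{1}$$

**Lemma 4.** *If a rotation takes a connected regular shape $S$ to a connected shape, then that shape is regular.*

*Proof.* By (1), $S$ is a tree. Its leaves are the barbs and the loose ends, except for fingers with a docked latch. A barb is braced with its only neighbor. A loose end that is a leaf can only move to another of its three positions.

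Now suppose that a non-leaf $u$ rotates into the empty cell $c$. The shape $S-u$ is disconnected, so $c$ must have neighbors in two different components of $S-u$.

Call an empty cell an *inner corner* if it has exactly two occupied neighbors $a,b$, and these have a common neighbor $d$ in $S$. The cell $c$ cannot be an inner corner. Indeed, $d$ cannot rotate into $c$ because both $a$ and $b$ are occupied, and deleting any other node diagonal to $c$ leaves $a,b$ connected through $d$.

Outside the junctions, every empty cell with at least two occupied neighbors is an inner corner. Inside a junction, the only exceptions are the following two cells and their counterparts on the left.

- The cell $(2,0)$, when the finger is at $(1,0)$ and the latch is closed. The nodes diagonal to it are the latch and $(3,-1)$. Moving $(3,-1)$ would isolate the barb.
- The cell $(3,1)$, when the latch is docked. The nodes diagonal to it are the latch and $(4,2)$. Moving $(4,2)$ would cut off the rest of the spur.

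Thus $u$ is a latch, and it either docks or closes. ∎

A regular shape defines a setting. A two-target switch points at its right target if its finger is at $(1,0)$, and at its left target otherwise. Every docked latch corresponds to an arc of this setting.

Given an admissible setting $\sigma$, let $T$ be a spanning arborescence of its directed graph, rooted at the root station. Let $S(\sigma,T)$ be the regular shape in which each finger faces the target chosen by $\sigma$, exactly the latches of $T$ are docked, and the other loose ends are straight. Each ring then has exactly one docked latch, and $S(\sigma,T)$ is connected by (1).

**Lemma 5.** *The setting of a connected regular shape is admissible. Conversely, if $\sigma'$ equals $\sigma$ or is obtained from it by turning a dispensable switch, then every $S(\sigma,T)$ transforms to every $S(\sigma',T')$.*

*Proof.* A parent chain can leave a ring only through a docked latch, and it then follows the stem to the base of that switch. By (1) all chains end at $r$, so every station is reachable.

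For the converse, first suppose that $\sigma'=\sigma$. Process the non-root stations in order of their depth in $T'$. When processing a station $P$, replace its current incoming arc by its arc in $T'$, if they differ.

The old parent of $P$ has a path from the root that avoids $P$. So does the new parent, because its path already agrees with $T'$. We dock the new latch and then close the old one. Each operation is one rotation. Between them, every parent chain on the ring of $P$ leads to one of the two parent stations, and from there to $r$. Hence all the shapes are connected, and the new set of arcs is again an arborescence.

Now suppose that a dispensable switch is turned. First change $T$ to an arborescence that does not use this switch. Its finger is then a leaf and moves to the other side in two rotations. Finally, change the arborescence to $T'$. ∎

**Proposition 6.** *Under the standard convention, every instance drawn with total edge length $\ell$ is represented by two hole-free trees of maximum degree 3 with $O(\ell)$ nodes. They can be constructed in polynomial time.*

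*Proof.* Take $A=S(\sigma(\omega_0),T_0)$ and $B=S(\sigma(\omega_1),T_1)$, for any arborescences $T_0,T_1$. By Lemmas 3 and 5, a flip sequence gives a transformation.

Conversely, every shape reachable from $A$ is regular by Lemma 4. By Lemmas 5 and 3, it defines a legal orientation. One rotation changes at most one edge of this orientation, so a transformation gives a flip sequence that is no longer.

Both shapes are trees by (1), and their maximum degree is 3 by construction. In a regular shape, any two diagonally adjacent nodes have a common neighbor in the shape. A hole would be surrounded by a closed sequence of nodes in which consecutive nodes share a side or a corner. Inserting common neighbors would give a closed walk that winds around the hole, which is impossible in a tree. ∎

Together with Theorem 1(a), this proves our first result.

**Theorem 7.** *ROTC-TRANSFORMABILITY is **PSPACE**-complete, even when both shapes are hole-free trees of maximum degree 3.*

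## 4 Rotation and Strict Connectivity Preservation

Under the strict convention a cut node cannot move, so the latches of Section 3 are immobile. We now give a construction whose wires stay rigid even when they lie on cycles.

A *cross* is a node, its *center*, together with four neighbors, its *arms*. Every pair of neighbors that contains the center of a cross is braced.

In this section, a wire is the union of the crosses centered at those cells of the curve whose coordinates are both even. Every pair of neighbors in a wire contains a center, and is therefore braced. A tree of curves gives a tree of nodes.

### 4.1 The Shuttle

Each edge will be implemented by a *shuttle*. This gadget is symmetric under $x\mapsto-x$, and Figure 2 shows its right half. Statements about that half apply equally to its mirror image.

```
 y\x   0  1  2  3  4  5  6  7  8  9 10 11
  7    .  .  .  .  .  .  #  .  .  .  .  .
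  6    .  .  .  .  .  #  #  #  .  .  .  .
  5    .  .  +  .  .  .  s  .  +  .  .  .
  4    .  +  +  +  .  s  s  +  +  +  .  .
  3    .  .  +  .  s  s  .  .  +  .  .  .
  2    .  o  +  s  s  .  .  +  .  .  .  .
  1    .  .  o  t  .  +  +  +  +  .  .  .
  0    .  .  .  O  t  s  .  +  .  .  .  .
 -1    .  .  o  t  .  s  s  .  .  .  .  .
 -2    .  o  s  s  +  .  s  s  .  .  .  .
 -3    o  s  s  .  +  .  .  s  s  .  #  .
 -4    s  s  .  +  +  +  .  .  s  s  #  #
 -5    s  .  .  .  +  .  .  .  +  .  #  .
 -6    #  #  .  .  .  .  .  +  +  +  .  .
 -7    #  .  .  .  .  .  .  .  +  .  .  .
```

**Figure 2.** The right half of a shuttle, with wires (#), spines (s), anchors (+), and tips (t). The cells marked o and O form the track. Exactly one track cell of the whole shuttle is occupied.

Five wires leave a shuttle. The *bottom* wire runs down from the center $(0,-6)$. Each half has a *top* wire, running up from $(6,6)$, and a *side* wire, running outward from $(10,-4)$.

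In each half, three staircases called *spines* lead from the wires to the *tip cells*:

| Wire | Spine | Tip cell |
|---|---|---|
| top | $(6,5),(6,4),(5,4),(5,3),(4,3),(4,2),(3,2)$ | $(3,1)$ |
| side | $(9,-4),(8,-4),(8,-3),(7,-3),(7,-2),(6,-2),(6,-1),(5,-1),(5,0)$ | $(4,0)$ |
| bottom | $(0,-5),(0,-4),(1,-4),(1,-3),(2,-3),(2,-2),(3,-2)$ | $(3,-1)$ |

The two bottom spines share their first two nodes. An *anchor* is a pendant piece ending in a cross. Anchors are attached at the last node of each spine, and also at $(6,4)$ and $(8,-4)$. The nodes of wires, spines, and anchors are called *fixed*.

The other nodes are six *tips* and one *token*. The token travels along the *track*

$$(1,2),\ (2,1),\ (3,0),\ (2,-1),\ (1,-2),\ (0,-3),\ (-1,-2),\ \dots,\ (-1,2).$$

The cells $(\pm3,0)$ are the *sockets*. A shuttle is *regular* if it is in one of the following states, up to reflection.

- **(a)** All six tip cells are occupied, and the token is anywhere on the track.
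- **(b)** The token is at $(3,0)$. One of the three adjacent tip cells is empty, and there is a tip at $(2,0)$ instead.
- **(c)** For $\varepsilon=1$ or $\varepsilon=-1$, the token is at $(2,\varepsilon)$. The tip cell $(3,\varepsilon)$ is empty, and there is a tip at $(2,0)$ or $(1,\varepsilon)$ instead.

A shape made of wires and shuttles is regular if all its shuttles are.

**Lemma 8.** *A strict rotation takes a connected regular shape to a regular shape. In state (a), the token has room to rotate between any two consecutive track cells.*

*Proof.* We first show that no fixed node can move.

A wire node, or a leaf of an anchor, is braced with all its neighbors. Every other anchor node is a cut node, and so is every spine node that carries an anchor, because it separates the end of the anchor from the wires. To check this, note that the only anchor node that can touch a tip or the token is $(2,2)$. When it does, the token is at $(1,2)$ or $(2,1)$, and the token and its adjacent tip touch no fixed nodes other than $(2,2)$ and $(3,2)$.

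Consider the remaining spine nodes. The first pair of each spine is braced by fixed nodes. Each later pair is braced by the preceding and following nodes of the staircase, where for the last pair the following node is the tip. So a remaining spine node can have an unbraced neighbor in only two cases.

1. It is the second-to-last node of a spine whose tip cell is empty. It then separates the last node of that spine from the wires.
2. It is adjacent to the token. It is then one of $(0,-4)$, $(1,-3)$, $(2,-2)$, and the token is not in a socket. The bottom spines, with their anchors, their tips, and the token, are then attached to the rest of the shape only through $(0,-5)$. Each of the three listed nodes separates $(3,-2)$ from the wires.

In both cases it is a cut node. Hence no fixed node moves.

A tip in a tip cell is braced with the last node of its spine, and it has no other fixed neighbor. A tip outside the tip cells has no fixed neighbor at all. So a tip can rotate only around the token. The token touches a tip only when it is at $(3,0)$ or $(2,\pm1)$, and states (a)–(c) include every placement of the adjacent tips around it.

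In states (b) and (c), the displaced tip is a leaf attached to the token, so the token cannot move. In state (a), the cells into which the token has room to rotate are:

| From | To |
|---|---|
| $(1,2)$ | $(2,1)$ |
| $(2,1)$ | $(1,2)$, $(3,0)$ |
| $(3,0)$ | $(2,1)$, $(2,-1)$ |
| $(2,-1)$ | $(3,0)$, $(1,-2)$ |
| $(1,-2)$ | $(2,-1)$, $(0,-3)$ |
| $(0,-3)$ | $(1,-2)$, $(-1,-2)$ |

These are exactly the adjacent cells of the track. ∎

A shuttle joins different wires only when its token is in a socket. In state (a), such a token joins the bottom wire to both the top wire and the side wire of that half. Deleting the token in state (a) leaves every tip attached to its spine.

### 4.2 The Reduction

Subdivide every edge of $H$ three times, using Lemma 2. Of the four resulting edges, call the two inner ones *middle* edges. Both endpoints of a middle edge are OR vertices.

The diagram has a tree of wires for each face, namely its face tree. It also has one *vertex tree* for each OR vertex and two for each AND vertex, one per minor edge. Place a shuttle on each edge, with one half facing each endpoint, and connect it as follows.

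- Join the bottom wire to the face tree on its side of the edge.
- In the half facing an endpoint $v$, join the side wire to the vertex tree of $v$ for this edge. Join the top wire to the face tree on the other side of the edge.
- There is one exception, for the major edge of an AND vertex $v$. In the half facing $v$, join the top and side wires to the two vertex trees of $v$, one each, in the order that avoids a crossing.

The diagram is planar, and the fixed nodes form a forest with one component for each face tree and each vertex tree.

**Proposition 9.** *Under the strict convention, every instance drawn with total edge length $\ell$ is represented by two trees with $O(\ell)$ nodes. They can be constructed in polynomial time.*

*Proof.* Given a regular shape, direct each edge toward the endpoint faced by the right half of its shuttle if the token has $x>0$, and toward the other endpoint otherwise.

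If the shape is connected, each vertex tree is joined to the rest through a token in a socket facing that vertex. Hence every OR vertex has an incoming edge. If the major edge of an AND vertex is outgoing, its two trees need both minor edges to be incoming. So the orientation is legal. By Lemma 8, a transformation between regular shapes gives a flip sequence that is no longer.

Conversely, for a legal orientation $\omega$, let $S(\omega)$ have every shuttle in state (a), with its token in the socket at the head of its edge. The token of a middle edge joins the face trees on its two sides. Each original edge has two middle edges, and the dual graph is connected. Hence all face trees are joined to one another, even after any one token is deleted. Since every vertex is satisfied, every vertex tree is joined to a bottom wire, and thus to a face tree. So $S(\omega)$ is connected.

If an edge $e$ can be flipped, all vertices are satisfied without it. The same argument then shows that $S(\omega)$ remains connected when the token of $e$ is deleted. By Lemma 8, this token can travel to the other socket by strict rotations. Therefore $(S(\omega_0),S(\omega_1))$ represents the instance.

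It remains to turn each of these two shapes into a tree without changing its orientation. Every cycle passes through a token. While there is a cycle, choose a token on it, say in a right socket, and apply the appropriate step below.

- If the shuttle is in state (a), the cycle passes through two tips, at least one of which is at $(3,\pm1)$. This tip has degree 2 and lies on a cycle, so it is not a cut node. Rotate it to $(2,0)$, which gives state (b).
- If the shuttle is in state (b), the cycle passes through both tips that are still in tip cells. Deleting the token and the displaced tip therefore leaves a connected shape. Return the displaced tip to its cell. The token is now not a cut node, so move it to $(1,2)$, where it is a leaf.

Each shuttle is treated at most twice, and the process ends with a tree. All the rotations are strict and reversible, and no token changes sides. The two resulting trees represent the instance. ∎

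Applying Theorem 1(a) again gives our second result.

**Theorem 10.** *STRICT-ROTC-TRANSFORMABILITY is **PSPACE**-complete, even when both shapes are trees.*

## 5 The Length of Transformations

Fix either convention. Let $D(n)$ be the largest number of rotations in a shortest transformation, over all pairs of mutually transformable shapes with at most $n$ nodes. Our reductions have size linear in the length of the drawing, which lets us determine the order of $\log D(n)$.

**Theorem 11.** *Under either convention, $D(n)=2^{\Theta(n)}$. The lower bound holds for pairs of trees.*

*Proof.* Up to translation, a connected shape with $n$ nodes is determined by a walk of length $2(n-1)$ around a spanning tree. There are thus at most $16^n$ such shapes. A shortest transformation repeats none of them, so $D(n)\le16^n$.

For the lower bound, Propositions 6 and 9 show that it suffices to find a yes-instance that has a drawing of length $O(m)$ and needs at least $2^{m-1}$ flips.

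*A formula with long paths.* Take Boolean variables $x_{i,j}$, for $1\le i\le m$ and $1\le j\le4$. Impose the clauses $x_{i,j}\vee\neg x_{i,j+1}$ for $j\le3$. They make level $i$ a unary encoding of the number $v_i=\sum_jx_{i,j}\in\{0,\dots,4\}$. For $i<m$, add the clauses

$$x_{i,1}\vee\neg x_{i+1,1},\qquad \neg x_{i,2}\vee x_{i,3}\vee x_{i+1,4},\qquad \neg x_{i,4}\vee\neg x_{i+1,1}.$$

These say that $v_i\in\{0,4\}$ forces $v_{i+1}=0$, and that $v_i=2$ forces $v_{i+1}=4$. Consider sequences of satisfying assignments that change one variable at a time.

There is such a sequence from $(v_1,\dots,v_m)=(0,0,\dots,0)$ to $(4,0,\dots,0)$. Raise $v_1$ to 1, and by induction take the remaining levels to $(4,0,\dots,0)$. Then raise $v_1$ to 3, reverse the sequence on the remaining levels, and raise $v_1$ to 4.

Whenever $v_i$ travels between 0 and 4, it passes through 2. During that time, $v_{i+1}$ must travel from 0 to 4 and back. By induction, every such sequence has at least $2^{m-1}$ steps.

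*The constraint graph.* Following [8], represent each clause by an OR vertex. Represent each variable by an edge whose two ends stand for its two literals; the edge points toward the true literal. Connect each end to the clauses containing its literal by a binary tree of AND vertices, with major edges toward the variable. A literal with one occurrence is connected directly to its clause. A literal with no occurrence is attached to a directed triangle of OR vertices.

An edge can point into a clause only if its literal is true. So every legal orientation defines a satisfying assignment.

Conversely, a satisfying assignment gives a legal orientation: direct the trees of true literals toward the clauses, and the trees of false literals toward the variables. A change of one variable between satisfying assignments is simulated in three stages. Reverse the tree of the old literal starting from its leaves, flip the variable edge, and reverse the tree of the new literal starting from its root.

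Each level has bounded size and is joined only to the adjacent levels. Draw the levels in consecutive squares of a strip, with a bounded number of crossings per square, and replace the crossings by crossovers. This gives a connected plane constraint graph with an orthogonal drawing of length $O(m)$.

The sequence of assignments above lifts to a flip sequence in this graph. Let $\omega_0,\omega_1$ be its endpoints. By the argument of Lemma 2, every flip sequence between them projects to a sequence of satisfying assignments that is no longer. It therefore has at least $2^{m-1}$ flips. ∎

## 6 Conclusions and Further Research

Requiring connectivity takes transformability by rotation from **P** to **PSPACE**-complete, and shortest transformations can be as long as counting allows, up to the constant in the exponent. It also follows that Minimum-Seed-Determination [10] is **PSPACE**-hard for connectivity-preserving transformations, since it is already hard to decide whether the empty seed suffices.

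Several questions remain. Theorem 7 covers trees of maximum degree 3, and we do not know the complexity when both shapes are paths. The trees of Theorem 10 have holes enclosed by diagonal contacts, so the hole-free case of the strict problem is not settled here. Finally, our results do not determine the smallest seed that makes every color-consistent pair transformable, or how the complexity changes with seeds smaller than that.
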